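\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\lct}{\mathrm{lct}}

\title{A Short Proof that Maximum Subdivisions\\ Have Sublinear Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a connected multigraph with $m\ge1$ edges. Long, Milans, and Munaro proved that if every two maximum $R$-subdivisions in an $n$-vertex graph meet, then at most $8m^{5/4}n^{3/4}$ vertices suffice to meet them all. We give a short proof, using only Menger's Theorem, of the stronger bound $m+(2+\sqrt2)\sqrt n$.
\end{abstract}

\section{Introduction}

Any two longest paths in a connected graph share a vertex. \citet{Gal68} asked whether one vertex always lies on all of them, and \citet{Wal69} found a graph in which none does. This leads to the parameter $\lpt(G)$, the least number of vertices needed to meet every longest path in $G$. An example of \citet{Gru74} shows that a connected graph may need three. For connected $n$-vertex graphs, \citet{RS14} proved an upper bound slightly below $n/4$, and Long, Milans, and Munaro~\cite{LMM21} obtained the first sublinear bound, $8n^{3/4}$. This was lowered to $5n^{2/3}$ by \citet{KR23} and to $\sqrt{8n}$ by Norin, Steiner, Thomass\'e, and Wollan~\cite{NSTW25}. For bounds in terms of the length of a longest path, see \cite{NSTW25,BCPS26}. The corresponding parameter $\lct(G)$ for longest cycles in $2$-connected graphs has a parallel history, also leading to the bound $\sqrt{8n}$~\cite{NSTW25}.

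Paths and cycles are the subdivisions of an edge and of a loop, and the main theorem of \cite{LMM21} treats an arbitrary connected multigraph $R$ with $m\ge 1$ edges. It states that if the maximum $R$-subdivisions in an $n$-vertex graph pairwise intersect, then some set of at most $8m^{5/4}n^{3/4}$ vertices meets all of them. \citet{KR23} improved the bound to $\max\{5n^{2/3},2m^2n^{1/3}\}$ for $n>m^3$. Both proofs first build a partial transversal, cutting along small separators until what remains is well linked. They then construct a long cycle and adjust its length by further applications of Menger's Theorem. The argument of \cite{NSTW25}, which is written for paths and cycles, finds a cycle that is a transversal and uses a theorem of Robertson and Seymour on transactions in societies.

We give a proof that needs no iterated cutting, no cycle of prescribed length, and no structure theorem. A single extremal choice produces a cycle $C$ that \emph{misses} some maximum $R$-subdivision, together with a shortest path $Q$ in $G-V(C)$, such that $C$ and $Q$ between them meet all maximum $R$-subdivisions. We then replace $Q$ by at most $2\sqrt n$ vertices using the pigeonhole principle, and $C$ by at most $m+\sqrt{2n}$ vertices using Menger's Theorem once. The resulting bound implies those of \cite{LMM21} and \cite{KR23} for every $R$. For paths and cycles it has the same order as that of \cite{NSTW25}, with a larger constant.

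Each ingredient has a precedent. Shrinking the component that holds a family of connected subgraphs is a standard device, used for instance by Alon, Seymour, and Thomas~\cite{AST90}, and our first step is close to the theorem of Birmel\'e, Bondy, and Reed~\cite{BBR07} that every bramble of order at least $3$ has a cycle meeting all its elements. The second step uses distance layers in the manner of \citet{LT79} and \citet{Bak94}. The third is the rerouting argument of \cite{LMM21}, with the counting of \cite[Claim~3]{KR23} and \cite[Lemma~4]{NSTW25}. Our contribution is to stop one shortest path before the cycle becomes a transversal, which makes the other parts of the earlier proofs unnecessary.

\section{Maximum subdivision transversals}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. An \emph{$R$-subdivision} in $G$ is a subgraph obtainable from the multigraph $R$ by subdividing each edge zero or more times; its \emph{branch vertices} are those that correspond to vertices of $R$. It is \emph{maximum} if no $R$-subdivision in $G$ has more vertices. We write $\tau_R(G)$ for the least size of a vertex set that meets every maximum $R$-subdivision in $G$.

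For $A,B\subseteq V(G)$, an \emph{$(A,B)$-path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last. An \emph{$(A,B)$-separator} is a vertex set that meets every $(A,B)$-path. Menger's Theorem \cite[Theorem~3.3.1]{Die} says that if a smallest $(A,B)$-separator has $k$ vertices, then there are $k$ vertex-disjoint $(A,B)$-paths.

\begin{theorem}\label{thm:main}
Suppose that $R$ is a connected multigraph with $m\ge1$ edges, and that every two maximum $R$-subdivisions in an $n$-vertex graph $G$ share a vertex. Then
\[
\tau_R(G)\le m+(2+\sqrt2)\sqrt n .
\]
In particular, $\tau_R(G)\le 8m^{5/4}n^{3/4}$.
\end{theorem}

\begin{proof}
Call the maximum $R$-subdivisions in $G$ \emph{members}. Members are connected and pairwise intersect, so
\begin{equation}\tag{$*$}\label{eq:one}
\text{the members contained in a subgraph $H$ of $G$ all lie in one component of $H$.}
\end{equation}
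Thus we may assume that $G$ is connected. We may also assume that $\tau_R(G)\ge2$.

\medskip\noindent\emph{Step 1: choosing $C$ and $Q$.}
A \emph{ring} is a cycle, a single edge, or a single vertex. Choose a ring $C$ in $G$ and a component $K$ of $G-V(C)$ that contains a member $F$, with $|V(K)|$ as small as possible. Such a choice exists, since each single vertex misses some member.

Let $N$ be the nonempty set of vertices of $C$ with a neighbor in $K$, and let $P$ be a minimal path in $C$ containing $N$. Its ends $x$ and $y$ lie in $N$. Let $Q$ be a shortest path in $K$ from the neighborhood of $x$ to the neighborhood of $y$. Joining $P$ and $Q$ at their ends gives a ring $C'$: it is a cycle if $x\ne y$ (see Figure~\ref{fig:ring}) and a single edge if $x=y$. As $C'$ contains $N$, every component of $K-V(Q)$ is a component of $G-V(C')$, and so contains no member by the minimality of $K$. By \eqref{eq:one}, \emph{every member that misses $C$ lies in $K$, and therefore meets $Q$.}

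\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,inner sep=0pt,minimum size=1ex,fill=black}]
\fill[black!15] (4.2,0) ellipse (2.2cm and 1.4cm);
\draw (0,0) circle (1.2cm);
\draw[line width=1.5pt] (45:1.2cm) arc (45:315:1.2cm) -- (3,-0.85)
   .. controls (4.6,-0.85) and (4.6,0.85) .. (3,0.85) -- cycle;
\node[vertex,label=above:$x$] at (45:1.2cm) {};
\node[vertex,label=below:$y$] at (315:1.2cm) {};
\node[vertex] at (3,0.85) {};
\node[vertex] at (3,-0.85) {};
\node at (0,0) {$C$};
\node at (-1.55,0) {$P$};
\node at (3.85,0) {$Q$};
\node at (5.7,0) {$K$};
\end{tikzpicture}
\caption{The ring $C'$, in bold, contains every vertex of $C$ that has a neighbor in $K$.}
\label{fig:ring}
\end{figure}

\medskip\noindent\emph{Step 2: at most $2\sqrt n$ vertices meet all members that miss $C$.}
Let the \emph{layer} $L_i$ consist of the vertices at distance $i$ in $K$ from the first vertex of $Q$. Being a shortest path, $Q$ has at most one vertex in each layer. Put $r=\lceil\sqrt n\,\rceil$. For some residue $a$, the union $Y$ of the layers $L_i$ with $i\equiv a\pmod r$ has at most $n/r$ vertices. No edge of $K$ skips a layer, so by \eqref{eq:one} the members in $K-Y$ all lie within the same $r-1$ consecutive layers. Each of them meets $Q$ there. Hence $Y$ and the vertices of $Q$ in these layers form the required set, of size at most $n/r+r-1\le2\sqrt n$.

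\medskip\noindent\emph{Step 3: at most $m+\sqrt{2n}$ vertices meet all members that meet $C$.}
Let $S$ be a smallest $(V(C),V(F))$-separator in $G$, and let $k=|S|$. A member that meets $C$ is connected and also meets $F$, so it meets $S$. It remains to bound $k$, and we may assume $k>m$.

By Menger's Theorem there are $k$ disjoint $(V(C),V(F))$-paths; in particular, $|V(C)|\ge k$. Mark their $k$ ends in $F$. A \emph{gap} is a path in $F$ between two marked vertices whose interior has no marked vertex and no branch vertex. A subdivided edge or loop of $F$ with $j$ marked vertices contains at least $j-1$ gaps. So there are at least $k-m$ gaps, and their interiors are disjoint. Any gap can be bypassed by following the two paths from its ends to $C$ and joining them along $C$ the longer way. This gives an $R$-subdivision in which the interior of the gap is replaced by at least $k/2$ new vertices. Since $F$ is maximum, every gap has at least $k/2$ interior vertices. Therefore $n\ge(k-m)k/2\ge(k-m)^2/2$, and so $k\le m+\sqrt{2n}$.

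\medskip
Steps 2 and 3 give $\tau_R(G)\le m+(2+\sqrt2)\sqrt n\le 5m\sqrt n\le 8m^{5/4}n^{3/4}$.
\end{proof}

When $n>m^3$, the bound in Theorem~\ref{thm:main} is less than $5\sqrt n$, so the theorem of \citet{KR23} follows as well. The two motivating cases are immediate.

\begin{corollary}
Every connected $n$-vertex graph $G$ has $\lpt(G)\le 1+(2+\sqrt2)\sqrt n$, and every $2$-connected $n$-vertex graph $G$ has $\lct(G)\le 1+(2+\sqrt2)\sqrt n$.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Otherwise, apply Theorem~\ref{thm:main} with $R$ a single edge or a single loop. Its hypothesis is then the classical fact that two longest paths in a connected graph, or two longest cycles in a $2$-connected graph, share a vertex.
\end{proof}

For general $R$, the hypothesis of Theorem~\ref{thm:main} holds whenever $G$ is $(m^2+1)$-connected \cite[Lemma~3]{LMM21}, so the bound applies to all such graphs.

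The proof uses the maximality of the subdivisions only once, to bound the length of a gap. Steps 1 and 2 are valid for every pairwise intersecting family of connected subgraphs, and such a family can need $\sqrt n$ vertices, as the unions of a row and a column in a square grid show. A bound of smaller order would have to make more use of maximality. To our knowledge, the question of \citet{Wal69} and \citet{Zam72}, whether $\lpt(G)$ is bounded over all connected graphs, is still open.

\end{document}
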